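\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Z}{Z}
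\DeclareMathOperator{\diag}{diag}
\newcommand{\PGammaL}{\operatorname{P\Gamma L}}
\newcommand{\PGammaU}{\operatorname{P\Gamma U}}
\newcommand{\AGammaL}{\operatorname{A\Gamma L}}
\newcommand{\POmega}{\operatorname{P\Omega}}

\title{Skew left braces with almost simple multiplicative group and perfect additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsang asked in the Kourovka Notebook whether a finite skew left brace can have a perfect additive group and a non-perfect almost simple multiplicative group. We show that it can, and we describe the skew left braces in which this happens. If $T$ is the socle of the multiplicative group, then the additive group is a direct product $T\times P$, and the quotient of $P$ by its soluble radical is $\PSL_2(p)$ for a prime $p\geq 5$. Every such prime occurs. The group $T$ is linear, unitary or of type $\POmega_8^+$, and each of these families occurs. An explicit example in which $T$ has the least possible index is given.
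\end{abstract}

\section{Introduction and statements of results}

Skew left braces were introduced by Guarnieri and Vendramin~\cite{GV} as a tool for studying non-degenerate set-theoretic solutions of the Yang--Baxter equation. They also govern the Hopf--Galois structures on finite Galois extensions~\cite{SV}.

A \emph{skew left brace} is a set $B$ carrying two groups, the \emph{additive group} $(B,+)$ and the \emph{multiplicative group} $(B,\cdot)$, such that
\[ a(b+c)=ab-a+ac\qquad\text{for all } a,b,c\in B.\]
A basic problem is to decide what one of these groups can say about the other. A finite Galois extension with group $G$ has a Hopf--Galois structure of type $N$ precisely when $G$ and $N$ are the multiplicative and the additive group of a skew left brace.

The answer is very rigid when $G$ is close to being simple. Byott~\cite{Byott} proved that $N\cong G$ if $G$ is a finite non-abelian simple group, and Tsang~\cite{TsangQS} obtained the same conclusion for quasisimple groups. Recall that $G$ is \emph{almost simple} with \emph{socle} $T$ if $T\leq G\leq\Aut(T)$ for a finite non-abelian simple group $T$. Such a group is perfect only if $G=T$. Tsang determined the possible groups $N$ for the symmetric groups~\cite{TsangSn}, and she found necessary conditions on $N$ whenever $T$ has prime index in $G$~\cite{TsangAS}. The case of a perfect group $N$ led to the following problem of hers.

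\begin{question}[{\cite[Problem 20.109]{Kourovka}}]\label{q:tsang}
Is there a finite skew left brace with perfect additive group and non-perfect almost simple multiplicative group?
\end{question}

Our first main result answers it in the affirmative.

\begin{athm}\label{thm:A}
Let $p\geq5$ be a prime, let $r$ be a prime which is a primitive root modulo $p^2$, and put $q=r^{(p^2-1)/2}$. There is a skew left brace with multiplicative group $\PGammaL_p(q)$ and additive group $\PSL_p(q)\times\PSL_2(p)$.
\end{athm}

By Dirichlet's theorem, there are infinitely many choices of $r$ for each $p$. The additive groups in Theorem~\ref{thm:A} have a non-abelian composition factor which is not a composition factor of the multiplicative group. We show next that there is never more than one such additional factor, and that the groups $\PSL_2(p)$ are the only candidates. We write $\Rad(X)$ for the soluble radical of a finite group $X$.

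\begin{athm}\label{thm:B}
Let $B$ be a finite skew left brace whose multiplicative group is almost simple with socle $T$ and whose additive group is insoluble. Then $T$ is an ideal of $B$ and $(T,+)\cong T$. Suppose that $P=(B/T,+)$ is insoluble. Then
\begin{enumerate}
\item $P/\Rad(P)$ is isomorphic to $\PSL_2(p)$ or $\PGL_2(p)$ for a prime $p\geq5$;
\item $T$ is isomorphic to $\PSL_l(q)$, to $\PSU_l(q)$, or to $\POmega_8^+(q)$ with $q$ odd.
\end{enumerate}
\end{athm}

All three families of socles occur, even with a perfect additive group (Proposition~\ref{prop:families}). For the skew left braces of Question~\ref{q:tsang} we obtain the following description.

\begin{athm}\label{thm:C}
Let $G$ be an almost simple group with socle $T\neq G$, and let $N$ be a perfect group. The following statements are equivalent.
\begin{enumerate}
\item There is a skew left brace with multiplicative group $G$ and additive group $N$.
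\item $T$ has a complement $K$ in $G$, and $N\cong T\times P$, where $P$ is the additive group of a skew left brace with multiplicative group $K$.
\end{enumerate}
If they hold, then $P/\Rad(P)\cong\PSL_2(p)$ for a prime $p\geq5$.
\end{athm}

The next consequence is immediate. It shows in particular that the setting of~\cite{TsangAS} contains no example.

\begin{corollary}\label{cor:HG}
Suppose that a finite Galois extension has a non-perfect almost simple Galois group $G$ with socle $T$, and that it admits a Hopf--Galois structure of perfect type $N$. Then $G$ splits over $T$, the group $N$ has exactly two non-abelian composition factors, and $|G:T|\geq60$.
\end{corollary}

The example in Section~\ref{sec:example} attains the bound $60$.

The proof of Theorem~\ref{thm:A} is elementary. It combines semidirect products of skew left braces~\cite{SV} with regular subgroups arising from factorisations of almost simple groups, as in Tsang's work on soluble regular subgroups~\cite{TsangSol}. Theorems~\ref{thm:B} and~\ref{thm:C} depend on the classification of finite simple groups. In Section~\ref{sec:socle} we analyse a characteristically simple section of the additive group, a method that goes back to~\cite{Byott}. We control this section through the smallness of $\Out(T)$ and the prime powers dividing a factorial, as is done in~\cite[Section~3]{BEJP}. Section~\ref{sec:out} studies the quotient by the socle, and Section~\ref{sec:perfect} contains the constructions.

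\section{Preliminaries}\label{sec:prelim}

\emph{All groups are finite, and we abbreviate skew left brace to brace.}

Let $B$ be a brace. For $a,b\in B$, put $\lambda_a(b)=-a+ab$ and $\rho_a(b)=ab-a$. The maps $\lambda_a$ and $\rho_a$ are automorphisms of $(B,+)$, and
\begin{equation}\label{eq:lr}
ab=a+\lambda_a(b)=\rho_a(b)+a.
\end{equation}
An \emph{ideal} of $B$ is a normal subgroup of both groups that is invariant under all the maps $\lambda_a$. The quotient by an ideal is again a brace.

We regard the holomorph $\Hol(X)$ of a group $X$ as the group of permutations of $X$ generated by the translations and the automorphisms. By~\eqref{eq:lr}, left multiplication embeds $(B,\cdot)$ in $\Hol(B,+)$ as a regular subgroup. Conversely, every regular subgroup of $\Hol(X)$ is the multiplicative group of a brace with additive group $X$~\cite[Theorem 4.2]{GV}.

A characteristic subgroup $L$ of $(B,+)$ is also a subgroup of $(B,\cdot)$, and $aL=a+L$ for all $a\in B$. Hence, if $L\leq M$ are characteristic subgroups of $(B,+)$, left multiplication induces a homomorphism
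\begin{equation}\label{eq:action}
(M,\cdot)\longrightarrow\Hol(M/L,+).
\end{equation}
This action of $(M,\cdot)$ is transitive, and the stabiliser of the zero coset is $(L,\cdot)$.

We identify a non-abelian simple group $S$ with its group of inner automorphisms. Then
\[\Hol(S)=\{(\alpha,\beta)\in\Aut(S)\times\Aut(S):\alpha S=\beta S\},\]
where $(\alpha,\beta)$ acts as $x\mapsto\alpha x\beta^{-1}$. Conjugation by the permutation $x\mapsto x^{-1}$ interchanges the two coordinates. If $S_1,\dots,S_t$ are non-abelian simple groups, then $\Hol(S_1\times\dots\times S_t)$ permutes the factors, with kernel $\Hol(S_1)\times\dots\times\Hol(S_t)$.

In the rest of this section $T$ is a non-abelian simple group, and $\mu(T)$ is the least index of a proper subgroup of $T$. Recall that $\Out(T)$ is soluble.

\begin{lemma}\label{lem:small}
The following hold.
\begin{enumerate}
\item $|\Out(T)|<\mu(T)$.
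\item If $T$ is a section of $\Sym(n)$, then $n\geq\mu(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Theorem A]{BEJ}, $|\Out(T)|\leq3\log_2\mu(T)$. This gives the first statement when $\mu(T)\geq10$. Otherwise $T$ is $\Alt(m)$ with $5\leq m\leq9$, $\PSL_2(7)$ or $\PSL_2(8)$, and $|\Out(T)|\leq4$.

For the second statement, take a subgroup $H$ of $\Sym(n)$ of least order that maps onto $T$. The stabiliser in $H$ of a point moved by $H$ maps onto a proper subgroup of $T$ of index at most $n$.
\end{proof}

The next lemma can be read off from the structure of the outer automorphism groups of the simple groups (see~\cite[Theorem 2.5.12]{GLS} for the groups of Lie type; in the other cases $|\Out(T)|\leq4$).

\begin{lemma}\label{lem:out}
Every chief factor of a section of $\Out(T)$ has prime order or order $4$, and the Sylow subgroups of $\Out(T)$ of odd order are metacyclic. Moreover:
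\begin{enumerate}
\item if $T$ is $\PSL_l(q)$ or $\PSU_l(q)$, then $\Out(T)=C\rtimes(\Phi\times\Gamma)$, where $C$ and $\Phi$ are cyclic, and $\Gamma$ is trivial or is generated by an involution inverting $C$;
\item if $T=\POmega_8^+(q)$ with $q$ odd, then $\Out(T)=\Sym(4)\times\Phi$ with $\Phi$ cyclic;
\item in all other cases $\Out(T)$ is supersoluble, and its Sylow $p$-subgroups are central for all $p\geq5$.
\end{enumerate}
\end{lemma}

We also need three theorems on simple groups.

\begin{theorem}[{\cite[Theorem 1]{Guralnick}}]\label{thm:gur}
Suppose that $T$ has a subgroup of index $p^a$, where $p$ is a prime and $a\geq2$. Then $T\cong\Alt(p^a)$, or $T\cong\PSL_l(q)$ and $p^a=(q^l-1)/(q-1)$, or $T\cong\PSU_4(2)$ and $p^a=27$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{GN}}]\label{thm:gn}
If a coset of a normal subgroup $Y$ of a group $X$ is contained in one conjugacy class of $X$, then $Y$ is soluble.
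\end{theorem}

The last one is the part that we need of the classification by Li and Xia of the factorisations of almost simple groups with two soluble factors.

\begin{theorem}[{\cite[Proposition 4.1 and Table 4.1]{LX}}]\label{thm:lx}
Let $X=AF$ be an almost simple group with socle $S$, where $A$ and $F$ are soluble subgroups. Up to interchanging $A$ and $F$, one of the following holds.
\begin{enumerate}
\item $S\cong\PSL_2(q)$, the group $A\cap S$ lies in a dihedral subgroup of order $2(q+1)/\gcd(2,q-1)$, and $F\cap S$ has a normal subgroup of order $q$.
\item $S\cong\PSL_2(p)$ with $p\in\{7,11,23\}$.
\item $S$ is $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(8)$, $\PSU_3(8)$, $\PSU_4(2)$ or $\mathrm M_{11}$, and one of $A$ and $F$ has a chief factor of order $8$, $9$ or $16$.
\end{enumerate}
\end{theorem}

\section{The socle of the multiplicative group}\label{sec:socle}

We begin by locating the socle of the multiplicative group inside the additive group.

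\begin{proposition}\label{prop:socle}
Let $B$ be a brace such that $G=(B,\cdot)$ is almost simple with socle $T$ and $N=(B,+)$ is insoluble. Then the set $T$ is a characteristic subgroup of $N$, and $(T,+)\cong(T,\cdot)$. In particular, $T$ is an ideal of $B$.
\end{proposition}

\begin{proof}
Let $M$ be the intersection of the characteristic subgroups of $N$ that contain the set $T$. Let $L$ be maximal among the characteristic subgroups of $N$ properly contained in $M$. Then $M/L$ is characteristically simple.

Put $H=(M,\cdot)$, so that $T\leq H\leq G$. The kernel of the action~\eqref{eq:action} lies in $L$, so it does not contain $T$, and hence it is trivial. Thus $H$ is a transitive subgroup of $\Hol(M/L)$. We show in four steps that $M=T$.

\medskip
\emph{Step 1. $M/L$ is not abelian.}

Suppose that $M/L$ is elementary abelian of order $p^d$. Since $H$ has no non-trivial abelian normal subgroup, it embeds in $\GL_d(p)$. The orbits of $T$ on $M/L$ have a common length $p^a>1$, and their number $p^{d-a}$ divides $|H:T|$. By Lemma~\ref{lem:small},
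\[p^{d-a}\leq|\Out(T)|<\mu(T)\leq p^a.\]
Hence $d\leq2a-1$. As $d\geq2$, we have $a\geq2$, and Theorem~\ref{thm:gur} applies.

If $T\cong\PSU_4(2)$, then $|\Out(T)|=2$ and so $d=3$. But $|T|>|\GL_3(3)|$.

If $T\cong\Alt(m)$ with $m=p^a$, then $d\leq a+1$. For $m\geq9$, a faithful representation of $T$ has degree at least $m-2$ by~\cite[Proposition 5.3.7]{KL}, and $m-2>a+1$. For $m=8$, we have $d\in\{3,4\}$ and $|H|\geq2^{d-3}|\Alt(8)|>|\GL_d(2)|$.

Therefore $T\cong\PSL_l(q)$ and $p^a=(q^l-1)/(q-1)$. In particular $p$ does not divide $q$. The transvections with a given centre generate an elementary abelian subgroup of $T$ of order $q^{l-1}$. Its normaliser is transitive on its non-trivial linear characters if $l\geq3$, and has orbits of length at least $(q-1)/2$ on them if $l=2$. By Clifford's theorem, $d\geq q^{l-1}-1$ in the first case and $d\geq(q-1)/2$ in the second. In both cases
\[p^a\leq2d+2\leq4a,\]
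so $p^a\in\{4,8,16\}$. This forces $T\cong\PSL_2(7)$.

Now $N$ is an insoluble group of order $168$ or $336$. The last term $N_0$ of its derived series is isomorphic to $\PSL_2(7)$ or $\SL_2(7)$. As $(N_0,\cdot)$ has index at most $2$ in $G$, it contains $T$. It follows that $M=N_0$. Hence $M$ is perfect, a contradiction.

\medskip
\emph{Step 2. $M/L\cong T$.}

Write $M/L=S^k$, where $S$ is a non-abelian simple group. If $T$ permutes the $k$ factors non-trivially, then $H$ embeds in $\Sym(k)$. By transitivity, $|S|^k$ then divides $k!$. This is impossible, because $|S|$ is even and $2^k$ does not divide $k!$.

Hence $T\leq\Hol(S)^k$. Since $\Out(S)$ is soluble, $T\leq(S\times S)^k$, and so $T$ is isomorphic to a subgroup $T_0$ of $S$. Moreover,
\[|S|^k\leq|H|\leq|T|\,|\Out(T)|<|T|\,\mu(T)\leq|T|^2.\]
Thus $k=1$ and $|S:T_0|<\mu(T)$. If $T_0\neq S$, the action of $S$ on the cosets of $T_0$ contradicts Lemma~\ref{lem:small}. Therefore $S\cong T$.

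\medskip
\emph{Step 3. As a subgroup of $\Hol(S)$, the group $T$ is $S\times1$ or $1\times S$.}

Otherwise both projections of $T$ onto $S$ are isomorphisms, and
\[T=\{(x,\varphi^{-1}x\varphi):x\in S\}\]
for some $\varphi\in\Aut(S)$. Each $(\alpha,\beta)\in H$ normalises $T$, which gives $\beta=\varphi^{-1}\alpha\varphi$. Hence
\[(\alpha x\beta^{-1})\varphi^{-1}=\alpha(x\varphi^{-1})\alpha^{-1}\qquad\text{for all }x\in S.\]
As $H$ is transitive on $S$, the coset $S\varphi^{-1}$ lies in one conjugacy class of $\Aut(S)$. This contradicts Theorem~\ref{thm:gn}.

\medskip
\emph{Step 4. $L=0$.}

We have $|L|=|H:T|<\mu(T)$. By Lemma~\ref{lem:small}, $T$ is not a section of $\Aut(L,+)$. So the additive centraliser $\Cent_M(L)$ is not contained in $L$, and hence $M=\Cent_M(L)+L$. The derived subgroup $E$ of $\Cent_M(L)$ is therefore quasisimple with $E/\Z(E)\cong T$, and it is characteristic in $N$. The index of $(E,\cdot)$ in $G$ is at most $|G:T|<\mu(T)$, so $E$ contains $T$. By the definition of $M$, we get $M=E$ and $L=\Z(M)$.

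An automorphism of the perfect group $M$ that is trivial on $M/\Z(M)$ is trivial on $M$. By Step~3, either all the maps $\lambda_t$ with $t\in T$ are trivial on $M$, or all the maps $\rho_t$ with $t\in T$ are. By~\eqref{eq:lr}, $tt'=t+t'$ for all $t,t'\in T$ in the first case, and $tt'=t'+t$ for all $t,t'\in T$ in the second. So $T$ is a subgroup of $(M,+)$. Since $T$ acts regularly on $M/L$, it is a complement to the central subgroup $L$. As $M$ is perfect, $L=0$.

\medskip
Now $|M|=|T|$, and so $M=T$ and $(T,+)\cong(T,\cdot)$.
\end{proof}

\section{The quotient by the socle}\label{sec:out}

In the situation of Proposition~\ref{prop:socle}, the multiplicative group of $B/T$ is a subgroup of $\Out(T)$. We now study the braces with such a multiplicative group. We use freely Dickson's list of the subgroups of $\PGL_2(p)$ (see~\cite[II.8.27]{Huppert}) and the action of this group on the projective line. A \emph{Singer subgroup} of $\PGL_2(p)$ is a cyclic subgroup of order $p+1$. It is regular on the line, and its normaliser is dihedral of order $2(p+1)$.

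\begin{lemma}\label{lem:psl}
Let $S$ be a non-abelian simple group, and let $H$ be a transitive subgroup of $\Hol(S)$ whose chief factors have prime order or order $4$. Then $S\cong\PSL_2(p)$ for a prime $p\geq5$. One projection $F$ of $H$ to $\Aut(S)$ has order divisible by $p$ and fixes a point of the projective line, and the other projection $A$ is transitive on the line. Moreover, one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] $A$ normalises a Singer subgroup and $F$ is non-abelian;
\item[\textup{(II)}] $A$ is isomorphic to $\Alt(4)$ or $\Sym(4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $F$ be the two projections, and put $X=AS=FS$. The orbit of the identity under $H$ is $S$, so $S\subseteq AF$. Hence $X=AF$, and Theorem~\ref{thm:lx} applies. Its third case is excluded by the hypothesis on chief factors.

Consider its first case, and write $q=r^b$ with $r$ prime and $e=\gcd(2,q-1)$. We claim that $b=1$ or $q=4$. The group $F$ contains and normalises a Sylow $r$-subgroup $U$ of $S$, so $F\leq\AGammaL_1(q)$. Let $Y$ be the group of scalars by which $F\cap\AGL_1(q)$ acts on $U$. Then $|F|$ divides $qb|Y|$. On the other hand, $|F|$ is a multiple of $|X:A|=|S:A\cap S|$, and hence of $q(q-1)/2$. Therefore
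\begin{equation}\label{eq:div}
(q-1)/e\quad\text{divides}\quad b|Y|.
\end{equation}
A minimal normal subgroup of $F$ contained in $U$ is a vector space over the field generated by $Y$. So this field has order $r$ or $4$. If it has order $4$, then $b$ is even and $2^b-1$ divides $3b$, whence $q=4$. If it has order $r$, then~\eqref{eq:div} gives $1+r+\dots+r^{b-1}\leq eb$, whence $b=1$ or $q=9$.

In the last case $|Y|=2$ and $|F|=|X:A|=36$. Thus $F$ acts regularly on the cosets of $A$, and $|A\cap S|=10$. But $F\cap S$ contains an involution acting as $-1$ on $U$. All involutions of $S$ are conjugate, so this one fixes a coset of $A$. This contradiction proves the claim.

Since $\PSL_2(4)\cong\PSL_2(5)$, we may now identify $S$ with $\PSL_2(p)$ for a prime $p\geq5$. Rename the projections so that $p$ divides $|F|$. As $F$ is soluble, it fixes a point of the line, and then $X=AF$ shows that $A$ is transitive. A soluble transitive subgroup of $\PGL_2(p)$ either normalises a Singer subgroup or is isomorphic to $\Alt(4)$ or $\Sym(4)$. In the former case $|F|\geq|S:A\cap S|\geq p(p-1)/2>p$, so $F$ is a non-abelian subgroup of $\AGL_1(p)$.
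\end{proof}

\begin{proposition}\label{prop:out}
Let $T$ be a non-abelian simple group. Suppose that a subgroup of $\Out(T)$ is the multiplicative group of a brace with insoluble additive group $P$. Then $P/\Rad(P)$ is isomorphic to $\PSL_2(p)$ or $\PGL_2(p)$ for a prime $p\geq5$, and $T$ is $\PSL_l(q)$, $\PSU_l(q)$, or $\POmega_8^+(q)$ with $q$ odd.
\end{proposition}

\begin{proof}
Let $M/\Rad(P)=S_1\times\dots\times S_t$ be the socle of $P/\Rad(P)$, where $t\geq1$ and the $S_i$ are non-abelian simple groups. By~\eqref{eq:action}, the subgroup $H=(M,\cdot)$ of $\Out(T)$ acts transitively on $S_1\times\dots\times S_t$ through its holomorph. The group $P/\Rad(P)$ embeds in the automorphism group of its socle. So the first assertion follows once we show that $t=1$ and $S_1\cong\PSL_2(p)$.

\medskip
\emph{Step 1. Each $S_i$ is isomorphic to some $\PSL_2(p)$, and $T$ is as stated.}

Let $H_i$ be the stabiliser in $H$ of the factor $S_i$. Then $H_i$ is transitive on $S_i$. This is a special case of a result of Praeger and Schneider~\cite{PS}, and it is seen as follows. Let $O$ be an orbit of $H_i$ on $S_i$. If $h\in H$ moves the factor $S_i$ to $S_j$, then it maps $O$ to a subset $O_j$ of $S_j$ that depends only on $j$. The elements whose $j$th component lies in $O_j$ for all such $j$ form a non-empty $H$-invariant set. Hence $O=S_i$.

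By Lemma~\ref{lem:out}, we can apply Lemma~\ref{lem:psl} to the image of $H_i$ in $\Hol(S_i)$. Thus $S_i\cong\PSL_2(p)$ for a prime $p\geq5$. In case (I), a section of $\Out(T)$ has a non-central Sylow $p$-subgroup. In case (II), $\Out(T)$ is not supersoluble. So the third case of Lemma~\ref{lem:out} does not occur.

\medskip
\emph{Step 2. No three of the $S_i$ are isomorphic.}

Suppose that exactly $k$ of them are isomorphic to $S=\PSL_2(p)$. Then $H$ induces a transitive group on $S^k$. A Sylow $p$-subgroup of this group is metacyclic and has order at least $p^k$. Its exponent is at most $p$ if $k<p$, and at most $pk$ in any case, because it lies in $\Hol(S)\wr\Sym(k)$. The order of a metacyclic group is at most the square of its exponent. Since $p^k>(pk)^2$ for $k\geq p\geq5$, it follows that $k<p$, and then $k\leq2$.

\medskip
From here on we assume that $t\geq2$ and seek a contradiction. If two of the factors are isomorphic, we number them so that $S_1\cong S_2$. By Step~2, the group $H$ preserves the set $\{S_1,S_2\}$, and so it acts transitively on $S_1\times S_2$. The subgroup $H_0=H_1=H_2$ has index at most $2$ in $H$. For $i=1,2$, let $A_i$ and $F_i$ be the images of $H_0$ given by Lemma~\ref{lem:psl}.

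\medskip
\emph{Step 3. $T$ is linear or unitary.}

Otherwise $H_0\leq\Sym(4)\times\Phi$ with $\Phi$ cyclic. Let $i\in\{1,2\}$ and $S_i=\PSL_2(p)$. The Sylow $p$-subgroup of $F_i\leq\AGL_1(p)$ is central, so $|F_i|=p$ and case (II) holds. Then $S_i=A_iF_i$, and the $2$-parts of $|S_i|$ and $|A_i|$ agree.

Since $A_i$ has trivial centre, the epimorphism $H_0\to A_i$ factors through $H_0/(H_0\cap\Phi)$, which embeds in $\Sym(4)$. Neither $\Alt(4)$ nor $\Sym(4)$ is a proper quotient of a subgroup of $\Sym(4)$. Hence the kernel of this epimorphism is $H_0\cap\Phi$ for both values of $i$. So the order of the group induced by $H_0$ on $S_1\times S_2$ has $2$-part $|S_1|_2$. However, the orbits of $H_0$ on $S_1\times S_2$ have length $|S_1||S_2|$ or $|S_1||S_2|/2$, and $4$ divides $|S_2|$. This is a contradiction.

\medskip
Now $\Out(T)=C\rtimes(\Phi\times\Gamma)$ as in Lemma~\ref{lem:out}. This group is supersoluble, so case (I) holds for both factors. Note that $H'\leq H\cap C$ is cyclic.

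\medskip
\emph{Step 4. $S_1$ and $S_2$ are not isomorphic.}

Suppose that both are isomorphic to $\PSL_2(p)$, and let $W_i$ be the Sylow $p$-subgroup of $F_i$. The group induced by $H_0$ on $S_1\times S_2$ has order divisible by $p^2$, while $p$ does not divide $|A_1||A_2|$. Hence the image $J$ of $H_0$ in $F_1\times F_2$ contains $W_1\times W_2$. As $F_1$ and $F_2$ are non-abelian, $[W_i,J]=W_i$ for $i=1,2$. Thus $J'$ is not cyclic, a contradiction.

\medskip
\emph{Step 5. The final contradiction.}

By Step~4, $H=H_0$. Put $E=H\cap C\Gamma$. This is a normal subgroup of $H$ with cyclic quotient. We claim that, for $i=1,2$, there is an $H$-equivariant map from $S_i$ onto a set $\Delta_i$ of two elements on which $E$ acts trivially.

Drop the index $i$ and write $S=\PSL_2(p)$. Interchanging the coordinates if necessary, we may assume that $h\in H$ acts as $x\mapsto\alpha(h)x\beta(h)^{-1}$, where $\alpha(H)=A$ and $\beta(H)=F$. Let $\infty$ be the point of the line fixed by $F$. Let $Y$ be a Singer subgroup whose normaliser $D$ contains $A$, and let $\Delta$ be the set of the two orbits of $Y\cap S$ on the line. The group $D$ acts on $\Delta$. We let $H$ act on $\Delta$ through $\alpha$, and we map $x\in S$ to the orbit containing $x(\infty)$. This map is surjective and $H$-equivariant.

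Let $W$ be the Sylow $p$-subgroup of $F$. The cyclic group $\beta(H\cap C)$ contains $F'=W$, and $W$ is its own centraliser in $F$. So $\beta(H\cap C)=W\leq S$. Consequently $\alpha(H\cap C)$ is a cyclic normal subgroup of $A$ contained in $S$. If it acts non-trivially on $\Delta$, then it is not contained in $Y$, so it is generated by an involution of $D\setminus Y$. This involution is then central in $A$, and its centraliser in $D$ has order $4$. That contradicts the transitivity of $A$ on $p+1$ points. Thus $H\cap C$ acts trivially on $\Delta$.

Now let $h\in E\setminus C$. Then $h$ is an involution that inverts $C$. So $\beta(h)$ inverts $W$, and it is an involution fixing $\infty$. Two involutions of $\PGL_2(p)$ in the same coset of $S$ are conjugate. Hence $\alpha(h)$ is trivial or conjugate to $\beta(h)$. In either case it fixes a point of the line, and so it acts trivially on $\Delta$. This proves the claim.

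Since $H$ is transitive on $S_1\times S_2$, the cyclic group $H/E$ is transitive on the four elements of $\Delta_1\times\Delta_2$. But it acts as a subgroup of $\Sym(\Delta_1)\times\Sym(\Delta_2)$, which has exponent $2$. This is impossible, and so $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Proposition~\ref{prop:socle}. The multiplicative group of $B/T$ is a subgroup of $\Out(T)$, so the others follow from Proposition~\ref{prop:out}.
\end{proof}

\section{Braces with perfect additive group}\label{sec:perfect}

The following lemma is an instance of the semidirect product of braces (see~\cite{SV}).

\begin{lemma}\label{lem:semi}
Let $G=T\rtimes K$ be a semidirect product of groups. If $K$ is the multiplicative group of a brace with additive group $P$, then $G$ is the multiplicative group of a brace with additive group $T\times P$.
\end{lemma}

\begin{proof}
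For $t,t'\in T$ and $k,k'\in K$, define
\[tk+t'k'=(tt')(k+k').\]
Then $(G,+)\cong T\times P$. In the coordinates $(t,k)$, left multiplication by $t_0k_0$ is the map
\[(t,k)\longmapsto(t_0\,k_0tk_0^{-1},\;k_0+\lambda_{k_0}(k)).\]
This map lies in $\Hol(T)\times\Hol(P)$. Hence the left multiplications form a regular subgroup of $\Hol(G,+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The second statement implies the first by Lemma~\ref{lem:semi}.

Conversely, let $B$ be a brace with $(B,\cdot)=G$ and $(B,+)=N$. By Proposition~\ref{prop:socle}, $(T,+)$ is a characteristic subgroup of $N$ isomorphic to $T$. Let $K$ be its centraliser in $N$. Then $N/(T+K)$ is a perfect subgroup of the soluble group $\Out(T)$. Hence $N=(T,+)\times P$, where $P=(K,+)$. As $K$ is characteristic in $N$, it is a subgroup of $G$, and $(K,+,\cdot)$ is a brace. Since $K\cap T=0$ and $|K|=|G:T|$, the group $K$ is a complement to $T$ in $G$.

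Finally, under the second statement $P$ is a non-trivial perfect group and $K$ embeds in $\Out(T)$. Proposition~\ref{prop:out} gives $P/\Rad(P)\cong\PSL_2(p)$.
\end{proof}

To answer Question~\ref{q:tsang}, we therefore need a regular subgroup of the holomorph of a perfect group that is also a complement to the socle of an almost simple group. It is provided by the classical exact factorisation of $\PGL_2(p)$.

\begin{lemma}\label{lem:metacyclic}
Let $p\geq5$ be a prime, let $r$ be a primitive root modulo $p$, and put $f=(p^2-1)/2$. Then
\[K_p=\langle x,y\mid x^p=y^f=1,\ yxy^{-1}=x^r\rangle\]
is the multiplicative group of a brace with additive group $\PSL_2(p)$.
\end{lemma}

\begin{proof}
Put $S=\PSL_2(p)$. Let $c\colon z\mapsto z+1$ and $w\colon z\mapsto rz$ be generators of the stabiliser $\AGL_1(p)$ of $\infty$ in $\PGL_2(p)$, and let $s$ generate a Singer subgroup. Then $c\in S$ and $w,s\notin S$. So $x=(c,1)$ and $y=(w,s)$ belong to $\Hol(S)$. The order of $y$ is $\operatorname{lcm}(p-1,p+1)=f$, and $yxy^{-1}=x^r$. Hence $\langle x,y\rangle\cong K_p$, and this group has order $pf=|S|$.

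An element $(\alpha,\beta)$ of $\langle x,y\rangle$ fixes the identity of $S$ only if $\alpha=\beta$. Since $\AGL_1(p)\cap\langle s\rangle=1$, such an element is trivial. Therefore $\langle x,y\rangle$ is regular on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $f=(p^2-1)/2$, $T=\PSL_p(q)$ and $G=\PGammaL_p(q)$. The order of $r$ modulo $p^2$ is $p(p-1)$, and $f$ is divisible by $p-1$ but not by $p$. So $q-1$ is divisible by $p$ but not by $p^2$. Let $\zeta\in\mathbb F_q^\times$ have order $p$. Then $\zeta$ is not a $p$th power in $\mathbb F_q$.

The image $\delta$ of $\diag(\zeta,1,\dots,1)$ in $\PGL_p(q)$ has order $p$ and does not lie in $T$. As $T$ has index $p$ in $\PGL_p(q)$, we get $\PGL_p(q)=T\rtimes\langle\delta\rangle$. Let $\varphi$ be the automorphism that raises the matrix entries to the $r$th power. It has order $f$, and $\varphi\delta\varphi^{-1}=\delta^r$. Hence
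\[G=T\rtimes\langle\delta,\varphi\rangle\qquad\text{and}\qquad\langle\delta,\varphi\rangle\cong K_p.\]
The theorem follows from Lemmas~\ref{lem:semi} and~\ref{lem:metacyclic}.
\end{proof}

The other two families of socles in Theorem~\ref{thm:B} cannot be omitted.

\begin{proposition}\label{prop:families}
There are braces with the following groups.
\begin{enumerate}
\item The multiplicative group $\PGammaU_p(q_0)$ and the additive group $\PSU_p(q_0)\times\PSL_2(p)$, where $p\equiv1\pmod4$ and $r$ are as in Theorem~\ref{thm:A}, and $q_0=r^{(p^2-1)/4}$.
\item An almost simple multiplicative group $T\rtimes(\Alt(4)\times C_5)$ and the additive group $T\times\Alt(5)$, where $T=\POmega_8^+(r^5)$ and $r$ is any odd prime.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $(p^2-1)/4$ is an odd multiple of $(p-1)/2$, so $p$ divides $q_0+1$. As before, $p^2$ does not divide $q_0^2-1$. An element $\zeta\in\mathbb F_{q_0^2}^\times$ of order $p$ therefore has norm $1$ over $\mathbb F_{q_0}$ and is not a $p$th power. The matrix $\diag(\zeta,1,\dots,1)$ is unitary for the standard Hermitian form, and the $r$th power map normalises the unitary group of this form. The proof of Theorem~\ref{thm:A} now gives $\PGammaU_p(q_0)\cong\PSU_p(q_0)\rtimes K_p$.

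In the second case $\Out(T)=\Sym(4)\times C_5$. By~\cite{LMM}, the automorphism group of $\POmega_8^+(r^m)$ splits over the socle whenever $m$ is odd. So $\Aut(T)$ has a subgroup $T\rtimes(\Alt(4)\times C_5)$. The exact factorisation $\Alt(5)=\Alt(4)\,C_5$ shows that $\Alt(4)\times C_5$ is a regular subgroup of $\Hol(\Alt(5))$ (see also~\cite{TQ}).

In both cases Lemma~\ref{lem:semi} completes the proof.
\end{proof}

\section{A worked example}\label{sec:example}

We write down the brace of Theorem~\ref{thm:A} for $p=5$ and $r=2$, using the isomorphism $\PGL_2(5)\cong\Sym(5)$.

\begin{example}
Let $q=2^{12}$, so that $q-1=3^2\cdot5\cdot7\cdot13$, and put $T=\PSL_5(q)$ and $G=\PGammaL_5(q)$.

\paragraph{The multiplicative group.}
Choose $\zeta\in\mathbb F_q^\times$ of order $5$. Let $\delta$ be the image of $\diag(\zeta,1,1,1,1)$ in $G$, and let $\varphi$ square the matrix entries. Then $\delta^5=\varphi^{12}=1$ and $\varphi\delta\varphi^{-1}=\delta^2$. Every element of $G$ can be written uniquely as $tk$, where $t\in T$ and $k$ lies in the group
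\[K=\{\delta^i\varphi^j:0\leq i\leq4,\ 0\leq j\leq11\}.\]

\paragraph{A bijection from $K$ to $\Alt(5)$.}
We compose permutations from right to left, and put
\[c=(1\,2\,3\,4\,5),\qquad w=(2\,3\,5\,4),\qquad s=(1\,2\,3)(4\,5).\]
Then $wcw^{-1}=c^2$, and $w$ and $s$ are odd. The group $\langle c,w\rangle$ has order $20$ and contains neither a transposition nor a $3$-cycle, so it meets $\langle s\rangle$ trivially. Hence
\[\pi\colon K\longrightarrow\Alt(5),\qquad\pi(\delta^i\varphi^j)=c^iw^js^{-j},\]
is a bijection.

\paragraph{The additive group.}
For $t,t'\in T$ and $k,k'\in K$, define
\[tk+t'k'=tt'\,\pi^{-1}\bigl(\pi(k)\pi(k')\bigr).\]
By the proofs of Lemmas~\ref{lem:semi} and~\ref{lem:metacyclic}, $(G,+,\cdot)$ is a brace. Its additive group is the perfect group $\PSL_5(2^{12})\times\Alt(5)$. Its multiplicative group $\PGammaL_5(2^{12})$ is almost simple and has a cyclic quotient of order $12$. The socle has index $60$, which is the least value allowed by Corollary~\ref{cor:HG}.
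\end{example}

\end{document}
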